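\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\SetArgSty{upshape}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{Warm-Starting All-Pairs Shortest Paths\\ with One Min-Plus Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polak and Schmidt showed that All-Pairs Shortest Paths (APSP) can be solved in time $\bigo(n^{2.83}+\eta n)$ given a prediction of good intermediate vertices for every pair, where $\eta$ is the prediction error. We give a simpler proof of their theorem, with the same error measure and the same trade-off between the parameters.

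The most intricate part of their proof repairs a matrix $D$ of distance estimates by a lazy Dijkstra-like search. We replace it with one observation. If the Floyd--Warshall algorithm is started from the min-plus square of $D$, then a relaxation can have an effect only when one of its two summands is already below its estimate. Skipping all other relaxations leaves $\bigo(n)$ work per wrong estimate. This step needs no data structures and works for weights of either sign.
\end{abstract}

\section{Introduction}

In the All-Pairs Shortest Paths (APSP) problem we are given a weighted directed graph on $n$ vertices and have to output its distance matrix. The Floyd--Warshall algorithm~\cite{Floyd62} does so in time $\bigo(n^3)$. A polynomial improvement was found only recently, by Alman and Vassilevska Williams~\cite{AV26}, who achieved $\bigo(n^{2.9995})$ for polynomially bounded integer weights; see also~\cite{SY26}.

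Polak and Schmidt~\cite{PS26} showed that a much smaller exponent is possible with the help of a \emph{prediction}. Their algorithm is always correct, and it takes time $\bigo(n^{2.83}+\eta n)$, where $\eta$ counts the pairs of vertices on which the prediction fails. It first turns the prediction into distance estimates, then tests the estimates, and finally repairs them. The repair is the delicate part, because one correction can invalidate many entries that have passed the test.

\begin{center}\itshape
Is there a way to propagate corrections that needs no correctness proof of its own?
\end{center}

We show that there is. The Floyd--Warshall algorithm already does the job, and almost all of its steps can be recognized in advance as having no effect.

\paragraph{Why is repairing delicate?}
The budget is $\bigo(n)$ operations per wrong entry, so one cannot afford to propagate a value every time it decreases. The solution in~\cite[Section~4]{PS26} is to finalize the entries in order of distance. It uses non-negative weights, a priority queue of pairs, and a growing set of marked pairs, with different relaxation rules for marked and unmarked ones. Its correctness rests on a lemma that finds an unverified subpath behind every wrong entry, and on an induction over three interdependent invariants. Our repair uses none of these.

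\subsection{Our contribution}

We begin with the definitions of~\cite{PS26}. Let $W$ be the weight matrix of a graph $G$ with vertex set $V$, and let $D^*$ be its distance matrix.

\paragraph{Certificate.}
The prediction is a \textbf{\emph{certificate}} $C$, which assigns to every pair $(u,v)\in V^2$ a set $C[u,v]\subseteq V$ of $q$ vertices. These are meant to be the best stopovers on the way from $u$ to $v$, but they may be arbitrary.

\paragraph{Distance estimate matrix.}
The \textbf{\emph{distance estimate matrix}} $D$ is the entrywise largest matrix $Y\ge D^*$ that solves the system
\begin{equation}\label{eq:system}
Y[u,v]=\min\Big\{W[u,v],\ \min_{w\in C[u,v]}\big(Y[u,w]+Y[w,v]\big)\Big\}\qquad(u,v\in V).
\end{equation}
In particular, $D^*\le D\le W$.

\paragraph{Error definition.}
Write $s_{uv}(w)=D[u,w]+D[w,v]$, and fix an integer $p$ with $1\le p\le q$. The sets of \textbf{\emph{wrong}} and of \textbf{\emph{unverifiable}} pairs are
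\begin{align*}
F&=\big\{(u,v) : D[u,v]\ne D^*[u,v]\big\},\\
U&=\big\{(u,v) : \text{some } w\notin C[u,v] \text{ has } |\{c\in C[u,v] : s_{uv}(c)\le s_{uv}(w)\}|<p\big\},
\end{align*}
and the \textbf{\emph{prediction error}} is $\eta=|F\cup U|$.\footnote{In~\cite{PS26}, vertices are compared by their \emph{detour} $s_{uv}(w)-D[u,v]$. This is the same comparison whenever $D[u,v]$ is finite. The convention for $D[u,v]=\infty$ does not matter here. We only ever charge a pair to $U$ if some $s_{uv}(w)$ is finite, and such a pair lies in $F$ if $D[u,v]=\infty$.} We prove the following.

\begin{theorem}[Polak and Schmidt~\cite{PS26}]\label{thm:main}
Given an $n$-vertex graph, a certificate with sets of size $q\le n$, and a parameter $p\le q$, APSP can be solved in time
\[\bigo\big(n^2(q+\log n)+n^{3.66}/p+\eta n\big).\]
This is $\bigo(n^{2.83}+\eta n)$ when $p=\Theta(n^{0.83})$ and $q=\Theta(p)$.
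\end{theorem}

As in~\cite{PS26}, the weights may be reals or polynomially bounded integers, and they may be negative. The algorithm is deterministic except for negative real weights, where both proofs call a randomized single-source algorithm once.

\paragraph{Algorithm outline.}
Let $D\star D$ denote the min-plus square of $D$, that is, $(D\star D)[u,v]=\min_{w\in V}s_{uv}(w)$. There are three stages.
\begin{enumerate}
\item Compute $D$.
\item Compute $D\star D$, paying $\bigo(n)$ extra for each pair in $U$.
\item Run Floyd--Warshall from $D\star D$, paying $\bigo(n)$ for each pair in $F$.
\end{enumerate}
The point is that Stage~2 returns the square itself, rather than a set of suspicious pairs. Every sum of two original estimates has then been accounted for, so Stage~3 only has to consider sums with an improved summand. In Floyd--Warshall, the entry $(i,j)$ is used as a summand only in rounds $i$ and $j$. It therefore costs $\bigo(n)$, however often it decreases.

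\paragraph{What is borrowed?}
The new part is Stage~3, together with the decision to feed it $D\star D$. For the first two stages we keep the methods of~\cite{PS26} and give short, complete proofs. Stage~1 is an instance of Knuth's generalization of Dijkstra's algorithm~\cite{Knuth77}. The counting test in Stage~2 goes back to Chan, Vassilevska Williams, and Xu~\cite{CWX23}, who combined Fredman's trick~\cite{Fredman76} with dominance products. We choose its pivots by the usual greedy covering rule, analyzed by averaging.

The closest precedent for Stage~3 that we know is the work of Gilbert and Jain on metric repair~\cite[Section~IV-A]{GJ17}. They restrict Floyd--Warshall to a list of triangles, which is derived in advance from a given list of all violated triangle inequalities. We need no such list, and we choose the relaxations anew in each round. Firing a rule only when one of its premises is new is also the principle of semi-naive evaluation in databases~\cite{Bancilhon86}.

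\subsection{Notation and preliminaries}

Graphs are directed and have no negative cycles. We set $W[v,v]=0$, and $W[u,v]=\infty$ for non-edges. Inequalities between matrices are entrywise. To \textbf{\emph{relax}} $X[u,v]$ with $w$ is to replace it by $\min\{X[u,v],\,X[u,w]+X[w,v]\}$. Relaxation is monotone: if $X\le X'$ and we apply the same relaxation to both, the inequality persists. The Floyd--Warshall algorithm has one round for each $k\in V$, in which it relaxes all entries with $k$. Started from $W$, it ends with $D^*$.

We use Fibonacci heaps~\cite{FT87}, linear-time selection~\cite{BFPRT73}, and, like~\cite{PS26}, a fast algorithm for the \textbf{\emph{dominance product}}.

\begin{fact}[Gold and Sharir~\cite{GS17}, refining~\cite{Matousek91,Yuster09}]\label{fact:dom}
Given $n\times n$ matrices $A$ and $B$ over $\mathbb{R}\cup\{\pm\infty\}$, the numbers $|\{w : A[u,w]<B[w,v]\}|$, for all $u,v$, can be computed deterministically in total time $\bigo(n^{2.6598})$.
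\end{fact}

The result in~\cite{GS17} is phrased for points in $\mathbb{R}^n$ and counts coordinates related by $\le$. To get the form above, replace all entries by their ranks, take the rows of $A$ and the columns of $B$ as the points, and complement the counts.

\subsection{Organization}
Sections~\ref{sec:one}--\ref{sec:three} treat the three stages and prove Theorem~\ref{thm:main} for non-negative weights. Only Stage~1 uses this assumption, and Section~\ref{sec:negative} removes it.

\section{Stage 1: Finding the distance estimates}\label{sec:one}

We solve~\eqref{eq:system} by fixing the unknowns from the smallest to the largest.

\begin{lemma}\label{lem:one}
If $W\ge0$, then $D$ can be computed in time $\bigo(n^2(q+\log n))$.
\end{lemma}

\begin{proof}
Call a triple $(u,w,v)$ with $w\in C[u,v]$ a \emph{rule}, with \emph{premises} $(u,w)$ and $(w,v)$. Start with $X=W$ and all pairs unsettled. Repeatedly settle an unsettled pair whose entry in $X$ is smallest. As soon as both premises of a rule $(u,w,v)$ are settled, relax $X[u,v]$ with $w$.

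\step{Running time.}
Each of the $n^2q$ rules is stored with its premises and applied once. With the unsettled pairs in a Fibonacci heap, a relaxation takes amortized time $\bigo(1)$ and settling a pair takes $\bigo(\log n)$.

\step{Correctness.}
When a pair is settled with value $t$, every sum formed in that step is at least $t$, because entries are non-negative. By induction, pairs are settled in non-decreasing order of value, and settled entries never change. So every rule is applied to the final values of its premises, and the final $X$ solves~\eqref{eq:system}.

Let $Y\le W$ be any matrix with $Y[u,v]\le Y[u,w]+Y[w,v]$ for all rules. Then $Y\le X$ holds initially and is preserved by each relaxation. We may take for $Y$ the matrix $D^*$ or any solution of~\eqref{eq:system}. Hence $X=D$.
\end{proof}

\section{Stage 2: Squaring the distance estimates}\label{sec:two}

For each pair $(u,v)$ we pick a good \emph{pivot} $r\in C[u,v]$ and count the vertices that beat it. If the certificate contains all of them, it contains a minimizer of $s_{uv}$. Otherwise we try every vertex.

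\begin{lemma}\label{lem:two}
Given $D$, $C$, and $p$, the matrix $D\star D$ can be computed in time $\bigo(n^2q+n^{3.66}/p+n|U|)$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Stage 2, with the counting test of~\cite{CWX23,PS26}}\label{alg:two}
\lForEach{$(u,v)\in V^2$}{$L[u,v]\gets$ the $p$ vertices of $C[u,v]$ with smallest $s_{uv}$}
$P\gets V^2$\;
\While{$P\ne\emptyset$}{
  $r\gets$ a vertex that lies in $L[u,v]$ for the largest number of pairs $(u,v)\in P$\;
  $N[u,v]\gets|\{w\in V : s_{uv}(w)<s_{uv}(r)\}|$ for all $(u,v)\in V^2$\;\label{line:count}
  \ForEach{$(u,v)\in P$ with $r\in L[u,v]$}{
    \lIf{$N[u,v]=|\{w\in C[u,v] : s_{uv}(w)<s_{uv}(r)\}|$}{$X[u,v]\gets\min_{w\in C[u,v]}s_{uv}(w)$}
    \lElse{$X[u,v]\gets\min_{w\in V}s_{uv}(w)$}\label{line:scan}
    remove $(u,v)$ from $P$\;
  }
}
\Return{$X$}
\end{algorithm}

\begin{proof}
We run Algorithm~\ref{alg:two}, breaking ties arbitrarily. Line~\ref{line:count} is a single dominance product. Indeed, for $A[u,w]=D[u,w]-D[u,r]$ and $B[w,v]=D[r,v]-D[w,v]$ we have\footnote{Put $A[u,w]=+\infty$ whenever $D[u,w]=\infty$, and $B[w,v]=-\infty$ whenever $D[w,v]=\infty$. Then both sides are false if $s_{uv}(w)=\infty$, and both are true if $s_{uv}(w)<\infty=s_{uv}(r)$.}
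\[s_{uv}(w)<s_{uv}(r)\iff A[u,w]<B[w,v].\]

\step{Running time.}
Every list $L[u,v]$ holds $p$ of the $n$ vertices, so by averaging each iteration removes at least a $p/n$ fraction of $P$. Thus there are $\bigo((n/p)\log n)$ iterations, and by Fact~\ref{fact:dom} their dominance products take time $\bigo(n^{3.66}/p)$ in total.

Line~\ref{line:scan} costs $\bigo(n)$, and we claim that only pairs in $U$ reach it. If the two counts differ, some $w\notin C[u,v]$ has $s_{uv}(w)<s_{uv}(r)$. Every $c\in C[u,v]$ with $s_{uv}(c)\le s_{uv}(w)$ then strictly beats $r\in L[u,v]$, and so belongs to $L[u,v]\setminus\{r\}$. There are fewer than $p$ such vertices, so $(u,v)\in U$.

The remaining work is $\bigo(q)$ per pair. We find $L[u,v]$ by selection, and for each vertex we store the pairs whose list contains it and the number of those still in $P$.

\step{Correctness.}
If the two counts agree, no vertex outside $C[u,v]$ beats $r\in C[u,v]$, so the minimum over $C[u,v]$ is the minimum over $V$. Otherwise the latter is computed directly.
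\end{proof}

\section{Stage 3: Repairing the distance estimates}\label{sec:three}

The last stage does not look at the certificate, and it applies to any estimates between $D^*$ and $W$.

\begin{lemma}\label{lem:three}
Let $D^*\le D\le W$, and let $F$ be the set of pairs on which $D$ and $D^*$ differ. Given $D$ and $D\star D$, the matrix $D^*$ can be computed in time $\bigo(n^2+n|F|)$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Stage 3, Floyd--Warshall without idle relaxations}\label{alg:three}
$X\gets D\star D$\;
\ForEach{$k\in V$}{
  $I\gets\{i : X[i,k]<D[i,k]\}$,\quad $J\gets\{j : X[k,j]<D[k,j]\}$\;
  \lForEach{$(i,j)\in(I\times V)\cup(V\times J)$}{relax $X[i,j]$ with $k$}
}
\Return{$X$}
\end{algorithm}

\begin{proof}
We run Algorithm~\ref{alg:three}. Since $D^*$ obeys the triangle inequality and $D$ has zero diagonal, at all times
\begin{equation}\label{eq:sandwich}
D^*\le X\le D\star D\le D\le W.
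\end{equation}

\step{Running time.}
Round $k$ takes time $\bigo(n(1+|I|+|J|))$. By~\eqref{eq:sandwich}, $i\in I$ implies $(i,k)\in F$, and $j\in J$ implies $(k,j)\in F$. Each pair of $F$ is thus counted at most twice over all rounds.

\step{Correctness.}
As $X[k,k]=0$, round $k$ changes neither row $k$ nor column $k$. So if it skips $(i,j)$, then throughout the round
\[X[i,k]+X[k,j]=D[i,k]+D[k,j]\ge(D\star D)[i,j]\ge X[i,j],\]
and the skipped relaxation would have changed nothing. The output is therefore that of the full Floyd--Warshall algorithm started from $D\star D$. It is at most $D^*$ by monotonicity, since $D\star D\le W$, and at least $D^*$ by~\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for non-negative weights]
Apply Lemmas~\ref{lem:one}, \ref{lem:two}, and~\ref{lem:three} in turn, and note that $|U|\le\eta$ and $|F|\le\eta$.
\end{proof}

\section{Allowing negative edge weights}\label{sec:negative}

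It remains to compute $D$ when $W$ has negative entries. Following~\cite{PS26}, we use Johnson's reweighting~\cite{Johnson77}. Add a source with a zero-weight edge to every vertex, and let $\phi(v)$ be its distance to $v$. For a matrix $Y$, put $Y_\phi[u,v]=Y[u,v]+\phi(u)-\phi(v)$. Then $W_\phi\ge0$, and the distance matrix of $W_\phi$ is $D^*_\phi$. The map $Y\mapsto Y_\phi$ preserves order, and it is a bijection between the solutions of~\eqref{eq:system} for $W$ and for $W_\phi$, because $\phi(w)$ cancels in each sum. So Lemma~\ref{lem:one}, applied to $W_\phi$, returns $D_\phi$, from which we read off $D$. Stages~2 and~3 then run on $D$ unchanged.

Finding $\phi$ is one single-source computation on a graph with $m=\bigo(n^2)$ edges. For polynomially bounded integer weights, Goldberg's deterministic algorithm~\cite{Goldberg95} takes time $\bigo(m\sqrt n\log n)$. For real weights, the randomized algorithm of Huang, Jin, and Quanrud~\cite{HJQ25} takes time $\tilde{\bigo}(mn^{4/5})$. We can check $W_\phi\ge0$ in time $\bigo(n^2)$ and repeat on failure, so randomness affects only the running time. Both bounds are $\bigo(n^{2.83})$, and
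\[n^{2.83}=\sqrt{n^2p\cdot n^{3.66}/p}\le n^2q+n^{3.66}/p.\]
The extra cost is therefore absorbed for every choice of $p$ and $q$, which completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
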